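\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\K}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\tf}{\tilde f}
\newcommand{\tJ}{\tilde J}

\title{Optimal Bounds in the Nullstellensatz\\ for Chains of Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

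\begin{document}
\maketitle

\begin{abstract}
When no nested sequence of irreducible varieties satisfies given equations and
inequations, Lombardi's Nullstellensatz provides an algebraic identity that certifies
this. We determine how large the identity has to be. In $n$ variables, with equations of
degree at most $d$ and inequations of degree at most $e$, it needs at most $d^n$ factors
taken from the inequations, and its degree is at most $e(d^n-1)+\max(d,e)$. These bounds
depend neither on the length of the chain nor on the number of conditions, and both are
attained for all $n$, $d$, $e$. The theorem holds over every field and modulo every
unmixed ideal. It bounds the identities that define the Krull dimension. It also gives the
degree bound $\delta d^r$ in the ordinary Nullstellensatz on an arbitrary variety of
degree $\delta$ and pure dimension $r\ge2$. The proof rests on the flatness of the
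absolute integral closure of a regular ring of positive characteristic.
\end{abstract}

\noindent MSC: 14Q20, 13C15, 13A35, 13P10

\smallskip\noindent Key words: Effective Nullstellensatz, Chains of prime ideals, Krull
dimension, Absolute integral closure.

\section*{Introduction}

This paper is about the size of the identities that rule out a chain of prime ideals.
Lombardi \cite{Lom} introduced them in order to describe the Krull dimension in
elementary terms and to extend Hilbert's Nullstellensatz from points to chains of
varieties. His theorems construct an identity but do not bound it. We prove bounds and
show that they cannot be lowered.

Throughout, $\K$ is a field contained in an algebraically closed field $\bL$, and
$\K[x]=\K[x_1,\dots,x_n]$. We fix an ideal $I\subset\K[x]$ that is \emph{unmixed} of
dimension $r$, meaning that all its associated primes have dimension $r$. Its degree,
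multiplicities included, is $\delta$, and its zero set in $\bL^n$ is $X$. The basic case
is $I=0$, where $r=n$ and $\delta=1$. Inclusions are not assumed to be strict. In this
introduction we use a single bound $d\ge1$ for the degrees of the equations.

\paragraph{Pseudo-singular sequences}~

\noindent A sequence $(y_1,\dots,y_k)$ in a commutative ring is \emph{pseudo-singular}
if it satisfies a relation
\begin{equation}\label{eq:ps}
y_1^{m_1}\bigl(y_2^{m_2}\cdots\bigl(y_k^{m_k}(1+a_ky_k)+\cdots+a_2y_2\bigr)+a_1y_1\bigr)=0 .
\end{equation}
By \cite{Lom}, the ring has dimension $<k$ exactly when all its sequences of length $k$
are pseudo-singular. Section~\ref{sec:ps} contains the following bound.

\medskip\noindent\textbf{Theorem \ref{th:ps}.} \emph{If $k$ polynomials of degree at
most $d$ form a pseudo-singular sequence in $\K[x]/I$, they satisfy a relation
\eqref{eq:ps} with $m_1+\dots+m_k\le\delta d^{\min(k,r)}$ and with terms of degree at
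most $\delta d^{\min(k,r)+1}$.}

\paragraph{Effective Nullstellens\"atze}~

\noindent This is a special case of our main result, a quantitative form of
\cite[Th\'eor\`eme~4]{Lom}, proved in Section~\ref{sec:nst}.

\medskip\noindent\textbf{Theorem \ref{th:main}.} \emph{Let $J_1,\dots,J_\ell$ be finite
families of polynomials of degree at most $d$, and $U_1,\dots,U_\ell$ finite families of
polynomials of degree at most $e$, where $e\ge1$. Put $D=\delta d^r$. The following are
equivalent.}
\begin{itemize}
\item[(a)] \emph{There are no irreducible varieties $V_\ell\subset\dots\subset V_1\subset X$
such that, for each $i$, all members of $J_i$ and no member of $U_i$ vanish identically
on $V_i$.}
\item[(b)] \emph{There are products $u_i$ of members of $U_i$, with at most $D$ factors
altogether, and elements $j_i\in(J_i)$, such that
$$u_1\bigl(u_2(\cdots(u_\ell+j_\ell)\cdots)+j_2\bigr)+j_1\in I$$
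and all terms of the expanded expression have degree at most $e(D-1)+\max(d,e)$.}
\end{itemize}

\noindent\textbf{Theorem \ref{th:sharp}.} \emph{For $I=0$ and $\K$ infinite, both bounds
are attained for all $n,d,e\ge1$ and all $\ell\ge2$.}

\medskip
We know of no earlier bound for chains. For a single variety there is a long literature,
reviewed in the historical note at the end, and there the degree can be lowered a little.

\medskip\noindent\textbf{Theorem \ref{th:one}.} \emph{If $\ell=1$ and $r\ge2$, the degree
bound in Theorem \ref{th:main} can be replaced by $eD$. In particular, polynomials
$f_\sigma$ of degree at most $d$ with no common zero on $X$ satisfy
$1\equiv\sum a_\sigma f_\sigma \bmod I$ with $\deg a_\sigma f_\sigma\le\delta d^r$.}

\medskip
For more than $r$ equations, the known bounds were $2\delta d^r-1$ on an arbitrary
variety (Jelonek \cite{Jel}) and $\delta d^r$ on an arithmetically Cohen--Macaulay one
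(Li, Meng, Su and Zhu \cite{LMSZ}).

\paragraph{The method of branches}~

\noindent A finite cover of degree $D$ splits, over an algebraic closure of its base, into
$D$ branches, and the product of their ideals is zero. We build such a cover from generic
forms and from the equations, those of $J_i$ being divided by a parameter $t_i$. With one
parameter, this way of producing a finite map is due to Jelonek \cite{Jel}. As
$t_1,\dots,t_\ell$ tend to zero in turn, each branch traces out a chain of primes. Under
(a) each of these chains violates some condition, and the violated condition supplies one
factor of the identity.

The difficulty is to specialize the product $\ell$ times, cancelling factors on the way,
without ever raising it to a power. In positive characteristic this is made possible by a
flatness theorem of Hochster and Huneke \cite{HH}. The Annex transfers the result to
characteristic zero.

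\section{Conditions on increasing chains of prime ideals}\label{sec:sys}

\begin{definition}
A \emph{system} of length $\ell$ consists of $I$ and of finite families
$J_1,U_1,\dots,J_\ell,U_\ell$ in $\K[x]$. A \emph{collapse} of the system is a relation
\begin{equation}\label{eq:coll}
u_1\cdots u_\ell+\sum_{i=1}^{\ell}u_1\cdots u_{i-1}\,j_i\in I,
\qquad j_i=\sum_{f\in J_i}a_ff,
\end{equation}
in which $u_i$ is a product, possibly empty, of members of $U_i$. This is the expanded
form of the relation in (b). Its \emph{weight} is the total number of factors in
$u_1,\dots,u_\ell$, repetitions included. Its \emph{degree} is the largest degree of the
polynomials $u_1\cdots u_\ell$ and $u_1\cdots u_{i-1}a_ff$.
\end{definition}

We take the qualitative statement from \cite[Th\'eor\`eme~2]{Lom}.

\begin{fact}[formal Nullstellensatz]\label{fact:formal}
Let $J_i,U_i$ $(1\le i\le\ell)$ be subsets of a commutative ring. Exactly one of the
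following holds: there are primes $\mathfrak p_1\subset\dots\subset\mathfrak p_\ell$ with
$J_i\subset\mathfrak p_i$ and $U_i\cap\mathfrak p_i=\emptyset$ for all $i$; or
$u_1(\cdots(u_\ell+j_\ell)\cdots)+j_1=0$ for some $j_i\in(J_i)$ and some $u_i$ in the
monoid generated by $U_i$.
\end{fact}

\begin{notation}\label{nota}
List the members of all the $J_i$ as $f_1,\dots,f_s$, where
$f_\sigma\in J_{\lambda(\sigma)}$, and choose integers $d_1\ge\dots\ge d_s\ge1$ with
$\deg f_\sigma\le d_\sigma$. By adding zero polynomials, with $d_\sigma=1$, we arrange that
$s\ge\max(r,1)$. Let $e\ge1$ bound the degrees of the members of the $U_i$. Put
$$d=d_1,\qquad D=\delta\, d_1\cdots d_r .$$
Let $\tf_\sigma$ be the homogenization of $f_\sigma$ in degree $d_\sigma$, with a new
variable $x_0$. Members of $U_i$ are homogenized in degree $e$. This gives families
$\tJ_i$ and $\tilde U_i$.
\end{notation}

A \emph{graded system} is a system together with a homogeneous unmixed ideal
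$H\subset\K[x_0,\dots,x_n]$, of Krull dimension $r+1$ and degree $\delta$, whose
dehomogenization is $I$. In this setting $r$ and $\delta$ are read from $H$, and nothing
more is required of $I$. Every system becomes graded when we take for $H$ the
homogenization of $I$. Given polynomials $u_1,\dots,u_\ell$, put
\begin{equation}\label{eq:Hi}
H_0=H,\qquad H_i=\bigl(H_{i-1}+(\tJ_i)\bigr):u_i .
\end{equation}
Unwinding the definition shows that $h\in H_\ell$ if and only if
\begin{equation}\label{eq:memb}
u_1\cdots u_\ell\,h\in H+(\tJ_1)+u_1(\tJ_2)+\dots+u_1\cdots u_{\ell-1}(\tJ_\ell).
\end{equation}

\begin{definition}
Let $E\ge eD$. A graded system has \emph{property $C(E)$} if there are products $u_i$ of
members of $\tilde U_i$, with $\mu\le D$ factors altogether, such that
$x_0^{E-e\mu}\in H_\ell$.
\end{definition}

In that case \eqref{eq:memb} is a relation between forms of degree $E$, and setting
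$x_0=1$ gives a collapse of weight at most $D$ and degree at most $E$. Property $C(E)$ says
that one of finitely many linear systems is solvable, so it is unaffected by extension of
the base field. The next lemma is proved in the Annex.

\begin{lemma}\label{lem:red}
Fix $n,r,\delta,\ell,d_1,\dots,d_s,e,E$. Suppose that every collapsing graded system with
these parameters over an algebraically closed field of positive characteristic has
property $C(E)$. Then the same is true in characteristic zero.
\end{lemma}

\section{Branches and collapses in positive characteristic}\label{sec:p}

In this section we fix a graded system over an algebraically closed field $\K$ of
characteristic $p>0$. For a domain $P$, let $P^+$ be its integral closure in an algebraic
closure of its fraction field. We use two known results.

\begin{fact}[{\cite[Theorem~1.1 and 6.7]{HH}}]\label{fact:HH}
If $P$ is an excellent regular domain of characteristic $p>0$, then $P^+$ is flat over $P$.
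\end{fact}

\begin{fact}[{Abhyankar's inequality, \cite[VI, \S10.3]{Bou}}]\label{fact:Abh}
Let $Q/Q_0$ be an extension of valued fields, with residue fields $\bar Q,\bar Q_0$ and
value groups $\Gamma,\Gamma_0$. Then
$\operatorname{trdeg}(\bar Q/\bar Q_0)+\dim_\QQ\bigl((\Gamma/\Gamma_0)\otimes\QQ\bigr)
\le\operatorname{trdeg}(Q/Q_0)$.
\end{fact}

\paragraph{The base rings.}
Take indeterminates $\alpha_{k\sigma}$ $(1\le k\le r<\sigma\le s)$ and $\beta_{km}$
$(0\le k\le r$, $0\le m\le n)$. Let $F$ be an algebraic closure of $\K(\alpha,\beta)$. Put
$S=F[x_0,\dots,x_n]$ and write $H$ also for $HS$, which is again unmixed.

With further indeterminates $t_1,\dots,t_\ell$, put $F_i=F(t_{i+1},\dots,t_\ell)$ for
$0\le i\le\ell$. Give $F_0$ the valuation that is trivial on $F$ and sends $t_i$ to the
$i$-th basis vector of $\ZZ^\ell$, ordered lexicographically. Thus the value of $t_i$
exceeds every multiple of the value of $t_{i+1}$. Let $O_i$ be the valuation ring of
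$F_i$, and let
$$P_i=O_i[c_0,\dots,c_r]$$
be a polynomial ring over it. We have $O_{i-1}\subset F_i[t_i]_{(t_i)}$, and setting
$t_i=0$ maps $O_{i-1}$ onto $O_i$ and $P_{i-1}$ onto $P_i$.

Let $\Omega$ be an algebraic closure of the fraction field of $P_0$, and
$B_0=P_0^+\subset\Omega$. Extend the valuation to $P_0$ by taking the least value of a
coefficient, and then in any way to a valuation $w$ of $\Omega$. Its ring $W$ contains
$B_0$. The ideals $\fw_i=\sqrt{t_iW}$ form a chain of primes
$\fw_1\subset\dots\subset\fw_\ell$, the last being the maximal ideal of $W$. Moreover
$\fw_i\cap P_0$ is the kernel of $P_0\to P_i$. Hence
$$B_i=B_0/(\fw_i\cap B_0)$$
is a domain, integral over $P_i$, over which every monic polynomial splits. That is,
$B_i=P_i^+$.

\begin{lemma}\label{lem:flat}
For $0\le i\le\ell$, the ring $B_i$ is faithfully flat over $P_i$.
\end{lemma}

\begin{proof}
The extension is integral, so only flatness is at issue. For $i=\ell$ it is
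Fact~\ref{fact:HH}. Let $i<\ell$. For $N\ge1$, let $O^{(N)}$ be the localization at the
origin of the polynomial ring over $F$ in $t_\ell$ and the $t_h/t_{h+1}^N$
$(i<h<\ell)$. These rings increase with $N$. A Laurent monomial of positive value is a
monomial in those variables once $N$ is large, so their union is $O_i$. Each
$P^{(N)}=O^{(N)}[c_0,\dots,c_r]$ is excellent and regular, so $(P^{(N)})^+$ is flat over
it. The unions of these two sequences are $P_i$ and $B_i$, and flatness passes to the
limit.
\end{proof}

\paragraph{The cover.}
Put $d_0=1$ and $\phi_0=0$, and define forms of degree $d_k$ over $F_0$ by
$$
\phi_k=\frac{\tf_k}{t_{\lambda(k)}}
+\sum_{\sigma>r}\alpha_{k\sigma}\,x_0^{d_k-d_\sigma}\frac{\tf_\sigma}{t_{\lambda(\sigma)}}
\quad(1\le k\le r),\qquad
\theta_k=\phi_k+\sum_{m=0}^n\beta_{km}x_m^{d_k}\quad(0\le k\le r).
$$
A bar denotes passage to a residue field.

\begin{lemma}\label{lem:gen}
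Let $\xi\in\Omega^{n+1}$ be a zero of $H$.
\begin{enumerate}
\item Let $w'$ be a valuation of $\Omega$ that is nonnegative on $O_0$, and suppose that
$\min_m w'(\xi_m)=0$. Then $w'(\theta_k(\xi))\le0$ for some $k$.
\item Suppose that all $\xi_m$ and all $\theta_k(\xi)$ lie in $W$, that $w(\xi_0)=0$, and
that $w(\tf_\sigma(\xi))<w(t_{\lambda(\sigma)})$ for some $\sigma$. Then the reduction
$\pi$ of $(\xi_1/\xi_0,\dots,\xi_n/\xi_0)$ lies in $F^n$ and is not a common zero of
$f_1,\dots,f_s$. If $\ell=1$, then $\operatorname{trdeg}(\K(\pi)/\K)=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} Dividing $\xi$ by a unit, we may assume that $\xi_{m_0}=1$ for some $m_0$. Then
$\K(\xi)$ has transcendence degree at most $r$ over $\K$. The ring of $w'$ meets $F_0$ in a
localization of $O_0$. So, for some $i$, the residue fields of $F_0$ and of
$\K(\alpha,t)$ are $F_i$ and $\kappa=\K(\alpha,t_{i+1},\dots,t_\ell)$. The $\beta_{km}$
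are algebraically independent over $\kappa$. By Fact~\ref{fact:Abh}, the residue field
$\bar Q$ of $Q=\K(\alpha,t,\xi)$ has transcendence degree at most $r$ over $\kappa$.

Suppose that $w'(\theta_k(\xi))>0$ for all $k$. Then $\phi_k(\xi)\in Q$ has nonnegative
value, and
$$\overline{\phi_k(\xi)}+\sum_m\beta_{km}\bar\xi_m^{\,d_k}=0\qquad(0\le k\le r).$$
So the field $\bar Q(\beta_{km}:m\ne m_0)$ contains all $(r+1)(n+1)$ elements
$\beta_{km}$. But its transcendence degree over $\kappa$ is at most $r+(r+1)n$, a
contradiction.

\smallskip
\emph{2.} We may assume that $\xi_0=1$. Put $y_\sigma=\tf_\sigma(\xi)/t_{\lambda(\sigma)}$.
Among the indices for which $w(y_\sigma)$ is least, choose one, $\tau$, for which
$i=\lambda(\tau)$ is greatest. By hypothesis $w(y_\tau)<0$. Put
$z_\sigma=y_\sigma/y_\tau\in W$. Since $\phi_k(\xi)\in W$, we have
\begin{equation}\label{eq:z}
\bar z_k+\sum_{\sigma>r}\alpha_{k\sigma}\bar z_\sigma=0\qquad(1\le k\le r).
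\end{equation}
As $\bar z_\tau=1$, it follows that $\bar z_{\sigma_0}\ne0$ for some $\sigma_0>r$.

Let $Q_0=\K(t_1/t_i,\dots,t_{i-1}/t_i)$ and $Q=Q_0(\xi)$. The generators of $Q_0$ have
independent values, so $\bar Q_0=\K$. If $\lambda(\sigma)\le i$ then $z_\sigma\in Q$, and
if $\lambda(\sigma)>i$ then $\bar z_\sigma=0$. So all the $\bar z_\sigma$ lie in $\bar Q$.
Let $\alpha'$ consist of the $\alpha_{k\sigma}$ with $\sigma\ne\sigma_0$. By \eqref{eq:z},
the field $\bar Q(\alpha')$ contains the $r$ remaining indeterminates, which forces
$\operatorname{trdeg}(\bar Q/\K)\ge r$. On the other hand
$\operatorname{trdeg}(Q/Q_0)\le r$. By Fact~\ref{fact:Abh},
$\operatorname{trdeg}(\bar Q/\K)=r$ and the group $w(Q^*)/w(Q_0^*)$ is torsion.

The first conclusion shows that $\bar Q(\alpha')$ is algebraic over $\K(\alpha)$. Hence
$\bar Q\subset F$ and $\pi\in F^n$. For the second, note that every positive element of
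$w(Q_0^*)$ exceeds all multiples of $w(t_i)$. Since $0\le w(\tf_\tau(\xi))<w(t_i)$, we get
$w(\tf_\tau(\xi))=0$, that is, $f_\tau(\pi)\ne0$.

Finally, if $\ell=1$ then $Q_0=\K$. So $w$ is trivial on $Q=\K(\xi)$, and
$\bar Q=\K(\pi)$.
\end{proof}

Make $M_0=(S/H)\otimes_FF_0$ a $P_0$-algebra by sending $c_k$ to $\theta_k$.

\begin{lemma}\label{lem:branch}
There are zeros $\xi^1,\dots,\xi^D\in B_0^{n+1}$ of $H$, not necessarily distinct, with
$\theta_k(\xi^\nu)=c_k$ for all $k$ and $\nu$, such that for all $h_1,\dots,h_D\in S$
\begin{equation}\label{eq:CH}
\prod_{\nu=1}^D\bigl(h_\nu\otimes1-1\otimes h_\nu(\xi^\nu)\bigr)=0
\quad\text{in }M_0\otimes_{P_0}B_0 .
\end{equation}
\end{lemma}

We call the $\xi^\nu$ the \emph{branches}.

\begin{proof}
By Lemma~\ref{lem:gen}(1), $H$ and the $\theta_k$ have no common zero other than $0$. So
$\theta_0,\dots,\theta_r$ is a homogeneous system of parameters of $M_0$, and $M_0$ is
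finite over $F_0[c_0,\dots,c_r]$. It is torsion-free because $H$ is unmixed. A comparison
of Hilbert series shows that its rank is $\delta d_0d_1\cdots d_r=D$.

Thus $M_0\otimes_{P_0}\Omega$ is an $\Omega$-algebra of dimension $D$. A composition series
gives $D$ maximal ideals whose product is zero. They correspond to zeros
$\xi^\nu\in\Omega^{n+1}$ of $H$ with $\theta_k(\xi^\nu)=c_k$. The $\nu$-th factor of
\eqref{eq:CH} lies in the $\nu$-th ideal, so the product vanishes in
$M_0\otimes_{P_0}\Omega$.

Let $\xi$ be one of these points and $w'$ a valuation of $\Omega$ that is nonnegative on
$P_0$. Suppose that the least of the values $w'(\xi_m)$ is negative, and attained at $m_0$.
Then every $\theta_k(\xi/\xi_{m_0})=c_k/\xi_{m_0}^{d_k}$ has positive value, contrary to
Lemma~\ref{lem:gen}(1). So the coordinates of $\xi$ lie in every valuation ring containing
$P_0$, hence in $B_0$.

Finally, $M_0$ embeds in $M_0\otimes_{P_0}\operatorname{Frac}P_0$ and $B_0$ is flat, so
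$M_0\otimes_{P_0}B_0$ embeds in $M_0\otimes_{P_0}\Omega$. This proves \eqref{eq:CH}.
\end{proof}

\paragraph{Specialization.}
The next proposition is the central step. It turns one polynomial for each branch into a
collapse, with no loss in the number of factors.

\begin{proposition}\label{prop:desc}
For each $\nu$, let $\rho(\nu)\in\{1,\dots,\ell\}$ and $h_\nu\in S$ satisfy
$h_\nu(\xi^\nu)\in\fw_{\rho(\nu)}$. Put $u_i=\prod_{\rho(\nu)=i}h_\nu$ and define $H_i$ by
\eqref{eq:Hi}. Then $1\in H_\ell$.
\end{proposition}

\begin{proof}
Let $\theta_k^{(i)}$ be obtained from $\theta_k$ by deleting the terms in $\tf_\sigma$ with
$\lambda(\sigma)\le i$. Its coefficients lie in $F_i$. Make $M_i=(S/H_i)\otimes_FF_i$ a
$P_i$-algebra by sending $c_k$ to $\theta_k^{(i)}$. Put
$$\Pi_i=\prod_{\rho(\nu)>i}\bigl(h_\nu\otimes1-1\otimes h_\nu(\xi^\nu)\bigr)\in S\otimes_FB_i .$$
By hypothesis, the image of $\Pi_{i-1}$ in $S\otimes_FB_i$ is $u_i\Pi_i$. We show by
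induction that $\Pi_i$ vanishes in $M_i\otimes_{P_i}B_i$. The case $i=0$ is \eqref{eq:CH}.
Assume the claim for $i-1$.

Let $R\subset M_{i-1}$ be the $P_{i-1}$-subalgebra generated by $S/H_{i-1}$. Since
$B_{i-1}$ is flat over $P_{i-1}$, the element $\Pi_{i-1}$ already vanishes in
$R\otimes_{P_{i-1}}B_{i-1}$.

Let $A=S/(H_{i-1}+(\tJ_i))$ and $M'=A\otimes_FF_i$, a $P_i$-algebra through the
$\theta_k^{(i)}$. The natural map $M_{i-1}\to A\otimes_FF_{i-1}$ sends $\theta_k^{(i-1)}$
to $\theta_k^{(i)}$, which does not involve $t_i$. It therefore sends $R$ into the subring
$A\otimes_FF_i[t_i]_{(t_i)}$. Setting $t_i=0$ gives a homomorphism of $S$-algebras
$R\to M'$ that is compatible with $P_{i-1}\to P_i$. Together with $B_{i-1}\to B_i$ it
induces
$$R\otimes_{P_{i-1}}B_{i-1}\longrightarrow M'\otimes_{P_i}B_i .$$
Hence $u_i\Pi_i$ vanishes in $M'\otimes_{P_i}B_i$.

By the definition of $H_i$, multiplication by $u_i$ is an injection $S/H_i\to A$. It gives
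a $P_i$-linear injection $M_i\to M'$, which stays injective after tensoring with the flat
algebra $B_i$. The resulting map sends $\Pi_i$ to $u_i\Pi_i$. So $\Pi_i$ vanishes in
$M_i\otimes_{P_i}B_i$, and the induction is complete.

Since $\Pi_\ell=1$, we have $M_\ell\otimes_{P_\ell}B_\ell=0$. By faithful flatness,
$S/H_\ell=M_\ell=0$.
\end{proof}

For a point $\pi$ of affine space, let $\fm_\pi$ be the ideal generated by the linear forms
that vanish at $(1,\pi)$.

\begin{proposition}\label{prop:core}
Suppose that the system collapses. Then there are products $u_i$ of members of
$\tilde U_i$, with $\mu$ factors altogether, an integer $\mu'\ge0$, and points
$\pi_1,\dots,\pi_N\in F^n$, none of them a common zero of $f_1,\dots,f_s$, such that
$$\mu+\mu'+N=D\qquad\text{and}\qquad x_0^{\mu'}\,\fm_{\pi_1}\cdots\fm_{\pi_N}\subset H_\ell .$$
If $\ell=1$, each $\K(\pi_\nu)$ has transcendence degree $r$ over $\K$.
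\end{proposition}

\begin{proof}
Each branch $\xi=\xi^\nu$ lies in $W^{n+1}$ and is of exactly one of three kinds.
\begin{itemize}
\item \emph{$w(\xi_0)=0$, and $w(\tf_\sigma(\xi))\ge w(t_{\lambda(\sigma)})$ for all
$\sigma$.} The ideals
$\mathfrak p_i=\{h\in\K[x]:h(\xi_1/\xi_0,\dots,\xi_n/\xi_0)\in\fw_i\}$ form a chain of
primes containing $I$, and $J_i\subset\mathfrak p_i$. Since the system collapses, some
$\mathfrak p_i$ contains a member of $U_i$. Let $h_\nu$ be its homogenization, and
$\rho(\nu)=i$.
\item \emph{$w(\xi_0)>0$.} Let $h_\nu=x_0$ and $\rho(\nu)=\ell$.
\item \emph{$w(\xi_0)=0$, and $w(\tf_\sigma(\xi))<w(t_{\lambda(\sigma)})$ for some
$\sigma$.} Lemma~\ref{lem:gen}(2) gives a point $\pi\in F^n$. Let $h_\nu$ be any linear
form in $\fm_\pi$, and $\rho(\nu)=\ell$.
\end{itemize}
In every case $h_\nu(\xi^\nu)\in\fw_{\rho(\nu)}$. Let $\mu,\mu',N$ count the branches of
the three kinds. Let $u_i$ be the product of the $h_\nu$ of the first kind with
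$\rho(\nu)=i$, and let $h$ be the product of the $h_\nu$ of the other two kinds.
Proposition~\ref{prop:desc} applies to $u_1,\dots,u_{\ell-1},u_\ell h$, and it says that
$h$ lies in the ideal $H_\ell$ defined by $u_1,\dots,u_\ell$. As the linear forms vary, the
$u_i$ do not change and the products $h$ generate
$x_0^{\mu'}\fm_{\pi_1}\cdots\fm_{\pi_N}$.
\end{proof}

\section{An effective Nullstellensatz for chains of varieties}\label{sec:nst}

\begin{theorem}\label{th:main}
Consider a system over any field $\K$, with Notation~\ref{nota}. The following are
equivalent.
\begin{itemize}
\item[(a)] There are no irreducible varieties $V_\ell\subset\dots\subset V_1\subset X$ such
that, for each $i$, all members of $J_i$ and no member of $U_i$ vanish identically on
$V_i$.
\item[(b)] The system has a collapse over $\K$ of weight at most $D=\delta d_1\cdots d_r$
and of degree at most $E=e(D-1)+\max(d,e)$.
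\end{itemize}
\end{theorem}

It remains to dispose of the points $\pi_\nu$. We write $S_k$ for the space of forms of
degree $k$.

\begin{lemma}\label{lem:pts}
Let $\fj\subset S$ be generated by forms of degree at most $d$, and suppose that none of
the points $(1,\pi_1),\dots,(1,\pi_N)$ is a zero of $\fj$. Then
$S_{N+d-1}\subset\fm_{\pi_1}\cdots\fm_{\pi_N}+\fj$.
\end{lemma}

\begin{proof}
This is clear for $N=0$. Let $N\ge1$. The forms of degree $N+d-1$ that vanish at
$(1,\pi_N)$ make up a hyperplane, namely $(\fm_{\pi_N})_1S_{N+d-2}$. It does not contain
$\fj_{N+d-1}$, because $N+d-1\ge d$. So
$S_{N+d-1}=(\fm_{\pi_N})_1S_{N+d-2}+\fj_{N+d-1}$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Fact~\ref{fact:formal}, applied to $\bL[x]/I\bL[x]$, condition (a) holds exactly when
the system collapses over $\bL$. So (b) implies (a). Conversely, assume (a). It suffices to
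prove $C(E)$. We may replace $\K$ by $\bL$, and by Lemma~\ref{lem:red} we may assume that
the characteristic is positive.

Apply Proposition~\ref{prop:core}. If $N=0$, then $x_0^{\mu'}\in H_\ell$ and
$e\mu+\mu'\le eD\le E$. If $N\ge1$, apply Lemma~\ref{lem:pts} to
$\fj=(\tf_1,\dots,\tf_s)$, which is contained in $H_\ell$. It gives
$x_0^{\mu'+N+d-1}\in H_\ell$, and
$$e\mu+\mu'+N+d-1\le e(\mu+\mu'+N-1)+d\le E .$$
In both cases $x_0^{E-e\mu}\in H_\ell$. So $C(E)$ holds over $F$, and hence over $\K$.
\end{proof}

\begin{remark}\label{rem:lin}
Multiplying \eqref{eq:coll} by a member of $U_i$ gives a collapse with one more factor in
$u_i$. So condition (a) is equivalent to the solvability of a single linear system over
$\K$, the one in which $u_i=\prod_{g\in U_i}g^D$ for all $i$ and the degree is at most
$E+eD\sum_i|U_i|$.
\end{remark}

\paragraph{Optimality.}
The first example below is a form of the classical one of Masser--Philippon and
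Lazard--Mora (see \cite{Bro87}). The second shows that the term $\max(d,e)$ is needed in
every dimension.

\begin{theorem}\label{th:sharp}
Let $\K$ be infinite, $I=0$, $n\ge1$, $e\ge1$ and $d_1\ge\dots\ge d_{n+1}\ge1$. Put
$D=d_1\cdots d_n$.
\begin{enumerate}
\item There is a collapsing system of length $1$, with equations of degrees
$d_1,\dots,d_n$ and an inequation of degree $e$, in which every collapse has weight at
least $D$ and degree at least $eD$.
\item If $d_n\ge2$, there is a collapsing system of length $2$, with equations of degrees
$d_1,\dots,d_{n+1}$ and inequations of degree $e$, in which every collapse has weight at
least $D-1$ and degree at least $e(D-1)+d_{n+1}$.
\end{enumerate}
In particular, when all the $d_\sigma$ are equal, both bounds of Theorem~\ref{th:main} are
attained for every $\ell\ge2$.
\end{theorem}

\begin{proof}
\emph{1.} Take $J_1=\{x_1^{d_1},\,x_1-x_2^{d_2},\dots,x_{n-1}-x_n^{d_n}\}$ and $U_1=\{g\}$,
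where $g=x_n(1+x_n)^{e-1}$. Then $\K[x]/(J_1)=\K[x_n]/(x_n^D)$, so $g^\mu\in(J_1)$ exactly
when $\mu\ge D$.

\smallskip
\emph{2.} Let $J_1=\{f_1,\dots,f_n\}$, where
$$f_1=x_1^{d_1}-x_1^{d_1-1},\qquad
f_h=x_h^{d_h}-x_{h-1}x_h^{d_h-1}+x_{h-1}(x_{h-1}-1)\quad(2\le h\le n).$$
At $x_{h-1}=1$ the polynomial $f_h$ becomes $x_h^{d_h-1}(x_h-1)$, and at $x_{h-1}=0$ it
becomes $x_h^{d_h}$. So the zeros of $J_1$ are the points $q_k=(1,\dots,1,0,\dots,0)$ with
$k$ coordinates equal to $1$, for $0\le k\le n$.

Let $k<n$. In the local ring of $\K[x]/(J_1)$ at $q_k$, the first $k+1$ equations say that
$x_1=\dots=x_k=1$ and $x_{k+1}^{d_{k+1}-1}=0$. For $h\ge k+2$, the equation $f_h=0$ reads
$x_{h-1}(1-x_{h-1}+x_h^{d_h-1})=x_h^{d_h}$. It determines $x_{h-1}$ as a power series in
$x_h$ of order $d_h$. So the local ring is $\K[x_n]/(x_n^{\mu_k})$, where
$$\mu_k=(d_{k+1}-1)\,d_{k+2}\cdots d_n,\qquad \mu_0+\dots+\mu_{n-1}=D-1 .$$
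Let $g_k$ be a general polynomial of degree $e$ that vanishes at $q_k$. It vanishes at none
of the other points, and it generates the maximal ideal of this local ring. Take
$$U_1=\{g_0,\dots,g_{n-1}\},\qquad J_2=\{x_n^{d_{n+1}}\},\qquad U_2=\emptyset .$$
The conditions on $V_1$ force $V_1=\{q_n\}$, where $x_n=1$. So the system collapses.

Every collapse has the form $u_1(1+a\,x_n^{d_{n+1}})+j_1=0$. At $q_k$ with $k<n$ the second
factor is a unit, so $g_k$ occurs at least $\mu_k$ times in $u_1$. Evaluation at $q_n$
shows that $a\ne0$. So the term $u_1a\,x_n^{d_{n+1}}$ has degree at least
$e(D-1)+d_{n+1}$.

\smallskip
For the last assertion, use the first system if $e\ge d$ and for the weight, use the second
if $e<d$, and append empty families to reach length $\ell$.
\end{proof}

\paragraph{Chains of length one.}
When $\ell=1$ the points $\pi_\nu$ are generic, and this can be used in place of
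Lemma~\ref{lem:pts}. The induction in the next proof is a special case of Segre's bound for
fat points in the plane \cite{Fat}.

\begin{lemma}\label{lem:move}
Let $\K\subset F$ with $\K$ algebraically closed, and let $\fc\subset\K[x_0,\dots,x_n]$ be
a homogeneous ideal. Let $\pi_1,\dots,\pi_N\in F^n$ satisfy
$\operatorname{trdeg}(\K(\pi_\nu)/\K)\ge2$ for all $\nu$. If
$\fm_{\pi_1}\cdots\fm_{\pi_N}\subset\fc\,F[x_0,\dots,x_n]$, then $x_0^N\in\fc$.
\end{lemma}

\begin{proof}
We may assume that $N\ge1$. After a general $\K$-linear change of $x_1,\dots,x_n$, the
first two coordinates of each $\pi_\nu$ are algebraically independent over $\K$.
Intersecting $\fc$ with $\K[x_0,x_1,x_2]$, we reduce to $n=2$.

Work over the fraction field $F'$ of $F\otimes_\K F$, and put $S'=F'[x_0,x_1,x_2]$. The two
embeddings of $F$ give two copies $\pi_\nu$ and $\pi'_\nu$ of each point. The points of
each copy are generic over the field of the other. So the line through $\pi_\nu$ and
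$\pi'_\nu$ contains no third point of either copy. For a multiset $\Gamma$ of points
$\pi_\nu$, put
$$\fa(\Gamma)=\prod_{\pi\in\Gamma}\fm_\pi+\prod_{\pi\in\Gamma}\fm_{\pi'}\subset S' .$$
Suppose that $\Gamma$ has $N$ elements and that $\pi$ has the greatest multiplicity, $m$.
Let $y$ be an equation of the line $\pi\pi'$, and $k=\max(0,2m-N-1)$. We claim that
$y^kS'_{N-k}\subset\fa(\Gamma)$.

We use induction on $N$, starting from $\fa(\emptyset)=S'$. Let $\Gamma_1$ be $\Gamma$ with
one copy of $\pi$ removed, so that $y\,\fa(\Gamma_1)\subset\fa(\Gamma)$.

If $k>0$, then $\pi$ still has the greatest multiplicity in $\Gamma_1$, and $k$ drops by
one. The claim follows on multiplying by $y$.

If $k=0$, then $2m\le N+1$, and all multiplicities in $\Gamma_1$ are at most $N/2$. By
induction $S'_{N-1}\subset\fa(\Gamma_1)$, so $yS'_{N-1}\subset\fa(\Gamma)$. Write
$S'/(y)=F'[z,z']$, where $z$ vanishes at $\pi$ and $z'$ at $\pi'$. The image of
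$\fa(\Gamma)$ is $(z^m,z'^m)(z,z')^{N-m}$. It contains all forms of degree $N$, because
$N\ge2m-1$. This proves the claim.

Applying the claim to all $N$ points, we get $y^N\in\fc S'$. The line through two
independent generic points is generic. So we may take $y=x_0+\gamma_1x_1+\gamma_2x_2$ with
$\gamma_1,\gamma_2$ algebraically independent over $\K$. The coefficients of $y^N$, as a
polynomial in $\gamma_1,\gamma_2$, then lie in $\fc$. One of them is $x_0^N$.
\end{proof}

\begin{theorem}\label{th:one}
If $\ell=1$ and $r\ge2$, Theorem~\ref{th:main} holds with $E=eD$. In particular, if
$f_1,\dots,f_s$ have no common zero on $X$, then
$$1\equiv\sum_\sigma a_\sigma f_\sigma \bmod I\qquad\text{with}\quad
\deg a_\sigma f_\sigma\le\delta\, d_1\cdots d_r .$$
\end{theorem}

\begin{proof}
As before, it suffices to prove $C(eD)$ over an algebraically closed field of positive
characteristic. Apply Proposition~\ref{prop:core}, and then Lemma~\ref{lem:move} to the
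ideal $\fc=H_1:x_0^{\mu'}$, which is defined over $\K$. We obtain $x_0^{\mu'+N}\in H_1$,
and $e\mu+\mu'+N\le eD$. For the last assertion take $U_1=\emptyset$ and $e=1$.
\end{proof}

The bound $eD$ is attained, by Theorem~\ref{th:sharp}(1). The hypothesis $r\ge2$ cannot be
dropped, since two general polynomials of degree $d$ in one variable need degree $2d-1$.

\section{Pseudo-singular sequences}\label{sec:ps}

\begin{theorem}\label{th:ps}
Let $y_1,\dots,y_k\in\K[x]$ have degree at most $d$, where $d\ge1$, and put
$D=\delta d^{\min(k,r)}$. The sequence is pseudo-singular in $\K[x]/I$ if and only if it
satisfies a relation \eqref{eq:ps} modulo $I$ in which
$$m_1+\dots+m_k\le D,\qquad \deg\bigl(y_1^{m_1}\cdots y_i^{m_i}\,a_iy_i\bigr)\le dD
\quad(1\le i\le k).$$
For $I=0$ and $k=n+1$, the bound $D=d^n$ is attained.
\end{theorem}

\begin{proof}
As in \cite[Proposition~4.2]{Lom}, a relation \eqref{eq:ps} is a collapse of the system of
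length $k+1$ with $J_1=U_{k+1}=\emptyset$ and $U_i=J_{i+1}=\{y_i\}$ for $1\le i\le k$. This
system has $k$ equations. Apply Theorem~\ref{th:main} with $e=d$.

For the last assertion, let $y_1,\dots,y_n$ be the equations of
Theorem~\ref{th:sharp}(1), all of degree $d$, and let $y_{n+1}=x_n$. The sequence is
pseudo-singular, since $y_{n+1}^D\in(y_1,\dots,y_n)$. Its first $n$ terms form a regular
sequence, so in any relation \eqref{eq:ps} we can cancel $y_1^{m_1},\dots,y_n^{m_n}$ in
turn. We are left with $x_n^{m_{n+1}}(1+a_{n+1}x_n)\in(y_1,\dots,y_n)$, whence
$m_{n+1}\ge d^n$.
\end{proof}

For $k>r$ and $I$ radical, these bounds can also be obtained by combining Perron's theorem
on algebraic dependence \cite[Theorem~3.3]{Jel} with \cite[Proposition~5.2]{Lom}. That
argument is not available for $k\le r$. A pseudo-singular sequence may then be
algebraically independent, as $(x_1,1-x_1x_2)$ shows.

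\section{Towards finer and constructive statements}

Two points are left open. The first concerns unequal degrees. For $I=0$, the bound on the
weight is attained for every sequence $d_1,\dots,d_n$, and so is the bound on the degree
when $e\ge d_1$. When $e<d_1$ and $d_n\ge2$, Theorems~\ref{th:main} and \ref{th:sharp}
place the worst degree between $e(D-1)+\max(e,d_{n+1})$ and $e(D-1)+d_1$. We have not
closed this gap, which disappears when the degrees are equal.

The second concerns the proof. Over a field with an equality test, Remark~\ref{rem:lin}
gives an algorithm that finds a collapse whenever there is one. Our proof that this
algorithm is correct is classical. We do not have a constructive proof in the sense of
\cite{Lom}.

\section*{Annex: Reduction to positive characteristic}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Suppose that a collapsing graded system over an algebraically closed field $\K$ of
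characteristic zero fails $C(E)$. For each of the finitely many admissible
$(u_1,\dots,u_\ell)$, choose a linear functional on the forms of degree $E$ that vanishes
on the right side of \eqref{eq:memb} and takes the value $1$ at
$u_1\cdots u_\ell\,x_0^{E-e\mu}$.

Choose linear forms $z_0,\dots,z_r$ such that $A=\K[x_0,\dots,x_n]/H$ is finite over
$\K[z]$. To say that $H$ is unmixed of dimension $r+1$ and degree $\delta$ is to say that
$A$ is torsion-free of rank $\delta$ over $\K[z]$. So there is an injective $\K[z]$-linear
map $\varphi:A\to\K[z]^\delta$ whose cokernel is killed by some nonzero $\Delta\in\K[z]$.

Take a finitely generated subring $\Lambda\subset\K$ over which the following are defined:
homogeneous generators of $H$; the members of the $J_i$ and $U_i$; one collapse, with its
expression in terms of the dehomogenized generators; the functionals; the $z_k$; integral
equations for the $x_m$ in $A$; and $\varphi$. We obtain a graded algebra $A_\Lambda$,
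finite over $\Lambda[z]$, and a map $\varphi_\Lambda:A_\Lambda\to\Lambda[z]^\delta$. After
enlarging $\Lambda$, we may assume that $\Delta$ kills the cokernel of $\varphi_\Lambda$
and has a coefficient that is a unit. By generic freeness, we may also assume that the
kernel and the cokernel are free over $\Lambda$. The kernel is then zero, since it vanishes
after tensoring with $\K$.

Let $\kappa$ be an algebraic closure of the quotient of $\Lambda$ by a maximal ideal. It has
positive characteristic. The map $\varphi_\Lambda\otimes\kappa$ is injective with torsion
cokernel, so $A_\Lambda\otimes\kappa$ is torsion-free of rank $\delta$ over $\kappa[z]$. We
thus have a graded system over $\kappa$ with the same parameters. The image of the chosen
collapse shows that it collapses, and the images of the functionals show that it fails
$C(E)$. This contradicts the hypothesis.
\end{proof}

\section*{Historical note}

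The Nullstellensatz for chains and the notion of pseudo-singular sequence are due to
Lombardi \cite{Lom}. Coquand and Lombardi \cite{CL} recast the theory in terms of
idealistic chains and distributive lattices. Kemper and Trung \cite{KT}, and then Kemper
and Yengui \cite{KY}, studied what becomes of \eqref{eq:ps} when the lexicographic order
implicit in it is replaced by another monomial order. These works are concerned with the
existence of identities and not with their size.

For $\ell=1$ and $I=0$, a singly exponential bound was proved by Brownawell \cite{Bro87}.
Koll\'ar \cite{Kol88} obtained the optimal value $d^n$ for $n\ge2$ and $d\ge3$.
Brownawell's version with products of primes \cite{Bro98} bounds the weight when there are
several inequations. Sombra \cite{Som} treated arithmetically Cohen--Macaulay varieties,
and Ein and Lazarsfeld \cite{EL} smooth projective ones. Koll\'ar \cite{Kol99} treated
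arbitrary unmixed ideals, at the cost of a factor $n$ or $n+1$ that comes from the
Brian\c con--Skoda theorem. His Chow equations are close in spirit to the product
\eqref{eq:CH}.

On an arbitrary variety, Jelonek \cite{Jel} proved that the exponent $\delta d^r$ suffices.
In the weak Nullstellensatz he obtained the degree $\delta d^s$ for $s\le r$ and
$2\delta d^r-1$ for $s>r$. D'Andrea, Krick and Sombra \cite{DKS} added bounds for heights.
Recently Li, Meng, Su and Zhu \cite{LMSZ} removed the restriction $d\ge3$ from Koll\'ar's
theorem and extended it, by a duality argument, to Cohen--Macaulay graded domains.

For equal degrees and $r\ge2$, Theorem~\ref{th:one} removes both Jelonek's factor $2$ and
the Cohen--Macaulay hypothesis. For unequal degrees and $s>r$, the bounds of
\cite{Kol88,Jel,LMSZ} contain $d_s$ where ours contains $d_r$, and they can be smaller than
ours. Theorem~\ref{th:sharp}(2) shows that this replacement is not possible in general once
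$\ell\ge2$.

\end{document}
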